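# Heat flow and twisted orbital integrals on arbitrary conjugacy classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal L^X$ be the Laplacian defined by the Casimir element on a symmetric space $X=G/K$. We evaluate the twisted orbital integrals of $D\exp(-t\mathcal L^X)$ for every twisted conjugacy class, semisimple or not, and every invariant differential operator $D$. The formula pairs the $J$-function of Bismut and Liu, or a finite jet generalizing it, with the Fourier transform of a nilpotent orbit. It comes from a commutation property between Harish-Chandra descent and the heat flow. The argument also gives another proof of the semisimple formulas.

## 1. Introduction

The aim of this paper is to remove two restrictions from the explicit formula for orbital integrals due to Bismut [B1], and from its twisted version due to Liu [L]. These formulas concern semisimple classes and functions of the Casimir operator. We allow any class, and we compose the heat operator with any invariant differential operator.

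### 1.1. The group and the symmetric space

Let $G$ be a connected real reductive Lie group [K, §7.2], with Cartan involution $\theta$, maximal compact subgroup $K$, and Cartan decomposition $\mathfrak g=\mathfrak p\oplus\mathfrak k$. Fix a $G$- and $\theta$-invariant symmetric form $B$, positive on $\mathfrak p$ and negative on $\mathfrak k$, and put $\langle\cdot,\cdot\rangle=-B(\cdot,\theta\cdot)$. Set $X=G/K$. On $G$, and on each connected $\theta$-stable reductive subgroup, we use the product of the Riemannian volume of the symmetric space and the probability measure of the maximal compact subgroup.

Let $\sigma$ be an automorphism of $(G,B,\theta)$, of any order. Let $G^\sigma$, $K^\sigma$ be the semidirect products of $G$, $K$ with the compact group generated by $\sigma$. Take a finite-dimensional unitary representation $(E,\rho^E)$ of $K^\sigma$, and put $F=G\times_KE$. If $C^{\mathfrak g}$ is the Casimir element, with the sign of [L], and $\varrho$ is the half sum of the positive roots, set
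$$\mathcal L^X=\tfrac12\big(C^{\mathfrak g,X}-B^*(\varrho,\varrho)\big)\quad\text{on }C^\infty(X,F).$$
By Kostant's strange formula, this is the operator of [B1, L].

### 1.2. Twisted orbital integrals

Twisted conjugacy classes are the $G$-orbits in the coset $G\sigma$. By Lemma 4.2.1, each of them contains an element
$$\gamma\sigma=se^u,\qquad s=e^ak,\quad k\in K\sigma,\quad a\in\mathfrak p,\quad \operatorname{Ad}(k)a=a. \tag{1.2.1}$$
Here $u$ is a nilpotent element of the derived algebra of $\mathfrak z(s)=\ker(1-\operatorname{Ad}s)=\mathfrak p(s)\oplus\mathfrak k(s)$. Our $k$ is the element written $k^{-1}\sigma$ in [L]. Put $p=\dim\mathfrak p(s)$ and $q=\dim\mathfrak k(s)$.

Let $H\subset Z^0(s)$ be the identity components of the centralizers of $\gamma\sigma$ and $s$ in $G$. The group $H$ is unimodular. Fix a Haar measure on it, the one above if $u=0$. Let $\mu$ be the image of the quotient measure on $H\backslash Z^0(s)$ in the orbit $\mathcal O$ of $u$. By [R], $\mu$ is a Radon measure on $\mathfrak z(s)$. It is homogeneous of degree $d=\frac12\dim\mathcal O$, hence tempered.

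A $G$-invariant operator $Q$ on $F$ has a kernel $Q(g)\in\operatorname{End}(E)$, with $(Q\phi)(g)=\int_GQ(g^{-1}g')\phi(g')dg'$. Its twisted orbital integral is
$$\operatorname{Tr}^{[\gamma\sigma]}[Q]=\int_{H\backslash G}\operatorname{Tr}^E\big[\rho^E(\sigma)Q(g^{-1}\gamma\sigma(g))\big]dg .$$

The earlier geometric formulas assume $u=0$. Bismut [B1] treated functions of $\mathcal L^X$ when $\sigma=1$, and Liu [L] treated general $\sigma$. For $\sigma=1$, Bismut and Shen [BS] allowed an additional factor in the center of the enveloping algebra. A Dirac operator was allowed as a factor by Bismut [B2], and by Li [Li] in the twisted case. For $u\ne0$, Barbasch [Ba] obtained a Fourier inversion formula in real rank one, and Chenevier and Renard [CR] proved vanishing results which apply to Euler–Poincaré functions.

### 1.3. The main results

Put $\mathfrak m=\ker\operatorname{ad}a$, and let $\mathfrak q$ be the orthogonal complement of $\mathfrak z(s)$ in $\mathfrak m$. With $\widehat A(b)=\det^{1/2}\frac{b/2}{\sinh(b/2)}$, the $J$-function of [B1, L] is the analytic function on $\mathfrak k(s)$ given by
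$$J_s(Y)=\frac{1}{|\det(1-\operatorname{Ad}s)_{\mathfrak m^\perp}|^{1/2}}\,\frac{\widehat A(i\operatorname{ad}Y|_{\mathfrak p(s)})}{\widehat A(i\operatorname{ad}Y|_{\mathfrak k(s)})}\left[\frac{\det(1-e^{-i\operatorname{ad}Y}\operatorname{Ad}k)_{\mathfrak q\cap\mathfrak k}}{\det(1-\operatorname{Ad}k)_{\mathfrak q}\,\det(1-e^{-i\operatorname{ad}Y}\operatorname{Ad}k)_{\mathfrak q\cap\mathfrak p}}\right]^{1/2},$$
where the root is positive at $Y=0$.

**Theorem 1.3.1.** *For every $\gamma\sigma$ as in (1.2.1) and every $t>0$,*
$$\operatorname{Tr}^{[\gamma\sigma]}\big[e^{-t\mathcal L^X}\big]=\frac{e^{-|a|^2/2t}}{(2\pi t)^{(p+q)/2}}\int_{\mathcal O}\left(\int_{\mathfrak k(s)}J_s(Y)\operatorname{Tr}^E\big[\rho^E(k)e^{-i\rho^E(Y)}\big]e^{-|Y|^2/2t+i\langle Y,U\rangle/t}dY\right)d\mu(U).$$

The inner integral is a Schwartz function of $U^{\mathfrak k}$, and $|U^{\mathfrak p}|=|U^{\mathfrak k}|$ on $\mathcal O$. So the outer integral converges absolutely. If $u=0$, then $\mu=\delta_0$, and we recover the main theorem of [L].

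Now let $D$ be any $G$-invariant differential operator on $F$. It need not be central, or commute with $\sigma$. In (4.2.1) we attach to $D$ finitely many analytic functions $J^\alpha_{s,D}$ on $\mathfrak k(s)$, indexed by multi-indices $\alpha$ on $\mathfrak p(s)$. They have at most exponential growth and do not depend on $t$ or $u$. They are computed from the coefficients of $D$ by a finite Taylor expansion. For $x\in\mathfrak p(s)$, put $\mathsf H_{\alpha,t}(x)=e^{|x|^2/2t}\partial^\alpha e^{-|x|^2/2t}$.

**Theorem 1.3.2.** *For every $\gamma\sigma$ as in (1.2.1), every $D$ and every $t>0$,*
$$\operatorname{Tr}^{[\gamma\sigma]}\big[De^{-t\mathcal L^X}\big]=\frac{e^{-|a|^2/2t}}{(2\pi t)^{(p+q)/2}}\sum_\alpha\int_{\mathcal O}\mathsf H_{\alpha,t}(a+U^{\mathfrak p})\left(\int_{\mathfrak k(s)}J^\alpha_{s,D}(Y)e^{-|Y|^2/2t+i\langle Y,U\rangle/t}dY\right)d\mu(U).$$

In Subsection 4.3 we simplify this formula for central factors, which extends [BS] to all twisted classes, and we pass to more general functions of $\mathcal L^X$. Weighted orbital integrals, which are not invariant distributions, are not treated here.

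### 1.4. Descent and the heat equation

The kernel of $D$ is supported on $K$. Harish-Chandra descent turns it into a distribution on $\mathfrak z(s)$ supported on $\mathfrak k(s)$, and $J_s$ appears as a Jacobian of this operation. We prove that descent commutes with the heat flow, modulo functions killed by all invariant tempered distributions (Theorem 4.1.1).

For regular classes we argue by induction. On a compact Cartan subalgebra, the difference between the orbital integral and the proposed formula has no jumps. It is therefore a smooth solution of the backward heat equation, and its initial value forces it to vanish. A density theorem then gives the other classes. We use neither the hypoelliptic Laplacian nor the formulas quoted in Subsection 1.2.

Descent and the jump relations are due to Harish-Chandra, and were developed for non-connected groups by Bouaziz [Bo1] and Renard [Re]. Passing from regular to singular classes is also the strategy of [BS]. For compact groups, a comparison of heat flows on a Lie algebra and on a Cartan subalgebra appears in [M].

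### 1.5. Organization

Section 2 constructs the descent. Section 3 computes the regular orbital integrals. Section 4 contains the proofs of the main theorems and their consequences.

## 2. Descent of kernels supported on $K$

In this section we define descent for functions and for distributions supported on $K\sigma$. Our induction involves Lie algebras as well as groups, so we treat both at once.

### 2.1. Data and their heat flow

We use the following notation, where $\xi\in\mathfrak p$ and $\kappa\in\mathcal K$.

| | group case | linear case |
|---|---|---|
| $\mathcal M\supset\mathcal K$ | $G\sigma\supset K\sigma$ | $\mathfrak g\supset\mathfrak k$ |
| $m^g$ | $g^{-1}mg$ | $\operatorname{Ad}(g^{-1})m$ |
| $m*U$ | $me^U$ | $m+U$ |
| $A(m)$ | $1-\operatorname{Ad}m$ | $\operatorname{ad}m$ |
| $\Box$ | $-C^{\mathfrak g}+B^*(\varrho,\varrho)$ | $\Delta^{\mathfrak p}-\Delta^{\mathfrak k}$ |
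| coordinates | $m=e^\xi\kappa$ | $m=\xi+\kappa$ |
| $\ell(m)$ | $\lvert\xi\rvert$ | $\log(1+\lvert m\rvert)$ |

On any Euclidean space, $\Gamma_t$ denotes the kernel of $e^{t\Delta/2}$. Functions on $\mathcal M$ to which descent is applied are always invariant under conjugation by $K$.

In the group case, a smooth function is *rapid* if all its left-invariant derivatives are $O(e^{-R\ell})$ for every $R$. In the linear case, let $I$ be the map given by generators of the invariant polynomials. A *cutoff* is a function $\chi_0\circ I$ with $\chi_0$ smooth and compactly supported. A function $f$ is *rapid* on an open union $\mathcal V$ of fibres of $I$ if $\chi f$ is Schwartz for every cutoff $\chi$ supported in $\mathcal V$.

**Definition 2.1.1.** A *datum* is a generalized function on $\mathcal M$, invariant under conjugation by $K$, which is a finite sum
$$T=\sum_\alpha c_\alpha(\kappa)\,\partial^\alpha\delta(\xi).$$
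The $c_\alpha$ are $K$-finite in the group case and polynomial in the linear case. In the linear case, a *tube datum of width $\eta$* is defined in the same way, with $c_\alpha$ holomorphic and $O(e^{C|y|})$ on $\{y\in\mathfrak k_{\mathbb C}:|\operatorname{Re}y|<\eta\}$. Real parts are taken with respect to $\mathfrak k$.

In the group case, right $K$-finite functions are sections of a homogeneous bundle on $X$, and $\Box$ acts as a Bochner Laplacian plus a parallel endomorphism. This defines $T_t=e^{t\Box/2}T$. We use the following standard properties of heat kernels in bounded geometry. The function $T_t$ is rapid and depends smoothly on $t>0$. For $\psi$ smooth and bounded, $\langle T_t,\psi\rangle\to\langle T,\psi\rangle$ as $t\to0$. Bounded solutions of the heat equation are determined by their initial values.

In the linear case, for $x\in\mathfrak p$ and $y\in\mathfrak k$, put
$$T_t(x+y)=\sum_\alpha\partial^\alpha\Gamma_t(x)\,\mathsf W_tc_\alpha(y),\qquad \mathsf W_tc(y)=\int_{\mathfrak k}c(y+iY)\Gamma_t(Y)dY .$$
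On polynomials, $\mathsf W_t=e^{-t\Delta/2}$. A shift of contour gives
$$T_t(x+y)=\sum_\alpha\partial^\alpha\Gamma_t(x)\,e^{|y|^2/2t}\int_{\mathfrak k}c_\alpha(-iY)e^{i\langle Y,y\rangle/t}\Gamma_t(Y)dY. \tag{2.1.1}$$
We use (2.1.1) to define $T_t$ for tube data. It is the product of $e^{-B(x+y,x+y)/2t}$ with a sum of polynomials in $x$ times Schwartz functions of $y$. Where $B$ is bounded we have $|x|\le|y|+C$. Hence $T_t$ is rapid on $\mathfrak g$.

### 2.2. Descent at an elliptic element

Fix $k\in\mathcal K$. Put $\mathfrak z=\ker A(k)=\mathfrak p(k)\oplus\mathfrak k(k)$, and let $\mathfrak p^\perp$ be the orthogonal complement of $\mathfrak p(k)$ in $\mathfrak p$. By [L, §§2.5, 3.1], $Z^0(k)$ is reductive, and $(g',W,\kappa)\mapsto g'e^W\kappa$ identifies $Z^0(k)\times_{K^0(k)}(\mathfrak p^\perp\times K)$ with $G$. In these coordinates,
$$dg=dg'\,r(W)dW\,d\kappa,\qquad r(0)=1,\quad r(W)\le Ce^{C|W|}.$$
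In the linear case, apply these facts to $e^{\tau k}$ with $\tau>0$ small.

Take $\epsilon>0$ small, depending on $k$. Let $\mathcal V_k$ be the set of $U\in\mathfrak z$ whose elliptic part is conjugate to an element of $\mathfrak k(k)$ of norm less than $\epsilon$. This norm is a continuous function of the invariants of $U$, so $\mathcal V_k$ is an open union of fibres of $I$. Set
$$\mathcal D_k(U)=j(U)\,\frac{\det A(k*U)_{\mathfrak z^\perp}}{\det A(k)_{\mathfrak z^\perp}},$$
where $j(U)=\widehat A(\operatorname{ad}U|_{\mathfrak z})^{-2}$ in the group case and $j=1$ in the linear case. Then $\mathcal D_k>0$ on $\mathcal V_k$. The *descent* of $f$ is
$$f_k(U)=\mathcal D_k(U)^{1/2}\int_{\mathfrak p^\perp}f\big((k*U)^{e^W}\big)r(W)dW,\qquad U\in\mathcal V_k. \tag{2.2.1}$$
The connected centralizer $H$ of $k*U$ is the connected stabilizer of $U$ in $Z^0(k)$. Fubini's theorem gives
$$\int_{H\backslash G}f\big((k*U)^g\big)dg=\mathcal D_k(U)^{-1/2}\int_{H\backslash Z^0(k)}f_k(U^g)dg. \tag{2.2.2}$$

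**Lemma 2.2.1.** *Descent maps rapid functions continuously to rapid functions on $\mathcal V_k$. If $T$ is a datum, then (2.2.1) defines a generalized function $T_k$, which is the restriction to $\mathcal V_k$ of a tube datum of width $2\epsilon$ on $\mathfrak z$.*

*Proof.* Let $m=(k*U)^{e^W}$, with $U$ in the support of a cutoff. Let $\mathsf a$ be $\operatorname{Ad}m$ in the group case and $\operatorname{ad}m$ in the linear case. The spectrum of $\mathsf a$ stays in a compact subset of a disjoint union of thin sectors, respectively horizontal strips, around the eigenvalues of the adjoint action of $k$.

Hence the adjoint actions of $k^{e^W}$ and of $U^{e^W}$ are fixed holomorphic functions of $\mathsf a$. By Cauchy's formula and Cramer's rule, their norms are at most $C(1+\|\mathsf a\|)^{\dim\mathfrak g}\le C'e^{C'\ell(m)}$.

The adjoint action does not see the center. The central component of $U$ is bounded. In the linear case, $W$ has no central component. In the group case, let $W',U'$ be the components in the noncompact part of the center. The corresponding component of $m$ is the orthogonal sum $(\sigma-1)W'+U'$, and $W'$ is orthogonal to $\ker(\sigma-1)$. So $|W'|\le C\ell(m)$.

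Next, $\ell(k^{e^W})\ge c|W|-C$. In the group case, this is the displacement estimate of [L, §2.5]. In the linear case, it follows from $|k^{e^W}|^2=\langle\cosh(2\operatorname{ad}W)k,k\rangle$ and $|[W,k]|\ge c|W|$. Altogether,
$$|W|+\log(1+|U|)\le C(1+\ell(m)). \tag{2.2.3}$$
The spectrum of $\operatorname{ad}U$ is bounded, so $e^{\pm\operatorname{ad}U}$ and its derivatives grow polynomially in $U$. Thus differentiating (2.2.1) produces factors bounded by $e^{C|W|}(1+|U|)^C$. The first assertion follows from (2.2.3).

If $m\in\mathcal K$, then $\mathsf a$ is orthogonal, respectively antisymmetric. By the same functional calculus and the computation on the center, $k^{e^W}\in\mathcal K$ and $U^{e^W}\in\mathfrak k$. Therefore $W=0$ and $U\in\mathfrak k(k)$.

Now write $U=x+y$ with $x\in\mathfrak p(k)$, $y\in\mathfrak k(k)$, and expand the coordinates $(\xi,\kappa)$ of $m$ in powers of $(W,x)$. In the group case,
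$$m=e^{-W}\,(e^{x+y}e^{-y})\,e^{\operatorname{Ad}(ke^y)W}\,ke^y .$$
By the Duhamel and Campbell–Hausdorff formulas, the Taylor coefficients of $\xi$ and of $c_\alpha(\kappa)$ are entire functions of $y$ of exponential type. In the linear case they are polynomials. The linear part of $\xi$ is
$$-A(ke^y)W+\frac{e^{\operatorname{ad}y}-1}{\operatorname{ad}y}\,x,\qquad\text{respectively}\qquad A(k+y)W+x .$$
Its Jacobian is
$$\Theta(y)=\det A(k*y)_{\mathfrak p^\perp}\cdot\widehat A(\operatorname{ad}y|_{\mathfrak p(k)})^{-2},$$
with the last factor omitted in the linear case. It is positive for $|y|<\epsilon$. So $(W,U)\mapsto m$ is transversal to $\mathcal K$, and $T_k$ is defined and supported on $x=0$.

For fixed $y$, regard $W,x,\kappa$ as functions of $\xi$. Then for every polynomial $\psi$,
$$\int T_k(x+y)\psi(x)dx=\sum_\alpha(-\partial_\xi)^\alpha\left[c_\alpha(\kappa)\,\mathcal D_k(x+y)^{1/2}\,r(W)\,\psi(x)\left|\det\frac{\partial(W,x)}{\partial\xi}\right|\right]_{\xi=0}. \tag{2.2.4}$$
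The coefficients of $T_k$ are therefore entire functions of exponential type, multiplied by integral powers of $\Theta(y)$ and $\mathcal D_k(y)^{1/2}$. On the tube $|\operatorname{Re}y|<2\epsilon$, the eigenvalues of $\operatorname{ad}y$ have imaginary part $O(\epsilon)$. So $|\Theta|$ and $|\mathcal D_k|$ are bounded below there. As the tube is convex, $\mathcal D_k^{1/2}$ is holomorphic on it. ∎

In the group case, if $T=c(\kappa)\delta(\xi)$, then (2.2.4) gives $T_k=\mathcal D_k(y)^{1/2}\Theta(y)^{-1}c(ke^y)\delta(x)$. Comparing with the definition of $J_k$, we find
$$\mathcal D_k(-iY)^{1/2}\,\Theta(-iY)^{-1}=J_k(Y). \tag{2.2.5}$$

### 2.3. Constant terms

Let $k\in\mathcal K$ and $a\in\mathfrak p(k)$. Put $M=Z^0(a)$. Let $\mathfrak n$ be the sum of the positive eigenspaces of $\operatorname{ad}a$, and put $N=\exp\mathfrak n$, $P=MN$. Normalize $dn$ by $dg=dm\,dn\,d\kappa$. Conjugation by $k$ is an automorphism of $(M,B,\theta)$, so our constructions apply to $Mk$, respectively $\mathfrak m$. On this space define
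$$f^P(m)=|\det\operatorname{Ad}(m)_{\mathfrak n}|^{1/2}\int_Nf(mn)dn,\qquad\text{respectively}\qquad f^P(m)=\int_{\mathfrak n}f(m+n)dn.$$

This operation is continuous on rapid functions; in the group case, use $\ell(mn)\ge\max(\ell(m),\ell(n)/2)$. It intertwines the two operators $\Box$, by the usual computation of the Harish-Chandra homomorphism. If $A(m)$ is invertible on $\mathfrak m^\perp$, the standard change of variables on $N$ gives
$$\int_{H\backslash G}f(m^g)dg=|\det A(m)_{\mathfrak m^\perp}|^{-1/2}\int_{H\backslash M}f^P(m^g)dg. \tag{2.3.1}$$

The submanifold $Pk$, respectively $\mathfrak m+\mathfrak n$, is transversal to $\mathcal K$. So if $T$ is a datum, $T^P$ is defined, and it is a datum. By the normalization of $dn$, the constant term of $c(\kappa)\delta(\xi)$ has the same form, with $c$ restricted.

**Lemma 2.3.1.** *If $T$ is a datum, then $(T_t)^P=(T^P)_t$.*

*Proof.* In the linear case, both sides solve the heat equation with initial value $T^P$. They are polynomials in $y$ of bounded degree, whose coefficients are Schwartz in $x$. They agree by descending induction on the degree.

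In the group case, let $\Pi$ be the projector on the right $K$-types of $T$. Let $\psi\mapsto\widetilde\psi$ be the transpose of $f\mapsto(\Pi f)^P$. It commutes with $\Box$. Since $G=MNK$, it maps rapid functions to bounded smooth functions. Take $\psi\in C_c^\infty(Mk)$ right $(K\cap M)$-finite, with heat flow $\psi_t$. Uniqueness of bounded solutions gives $e^{t\Box/2}\widetilde\psi=\widetilde{\psi_t}$. Hence
$$\langle(T_t)^P,\psi\rangle=\langle T,e^{t\Box/2}\widetilde\psi\rangle=\langle T^P,\psi_t\rangle=\langle(T^P)_t,\psi\rangle .\qquad∎$$

## 3. The regular orbital integrals

This section shows that the Harish-Chandra transform carries the heat flow of a datum to an explicit flow on each Cartan subalgebra.

### 3.1. The Harish-Chandra transform

Let $k\in\mathcal K$, and let $\mathfrak h=\mathfrak t\oplus\mathfrak a$ be a $\theta$-stable Cartan subalgebra of $\mathfrak z(k)$, with $\mathfrak t\subset\mathfrak k$ and $\mathfrak a\subset\mathfrak p$. Call $h\in\mathfrak h$ *regular* if $A(k*h)$ is invertible on $\mathfrak h^\perp$. For such $h$, put
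$$\Phi_f(h)=|\det A(k*h)_{\mathfrak h^\perp}|^{1/2}\int_{\exp\mathfrak h\backslash G}f\big((k*h)^g\big)dg .$$
In the linear case $k\in\mathfrak h$, so we may take $k=0$ after a translation.

The centralizer of $\mathfrak h$ in $\mathfrak g$ is a Cartan subalgebra. A generic element of $\mathfrak h_{\mathbb C}$ defines $k$-stable maximal nilpotent subalgebras $\mathfrak n_\pm$ of $\mathfrak g_{\mathbb C}$. Set
$$\varpi(h)=e^{\varrho(h)}\det A(ke^h)_{\mathfrak n_-},\qquad\text{respectively}\qquad\varpi(h)=\det A(k+h)_{\mathfrak n_-}.$$
Since $\mathfrak n_+$ and $\mathfrak n_-$ are dual, $\varpi^2$ is a constant multiple of $\det A(k*h)_{\mathfrak h^\perp}$. Let $\Phi^\varpi_f$ be defined like $\Phi_f$, with $\varpi$ in place of $|\det|^{1/2}$. The two transforms differ by a locally constant factor.

Let $z$ be central in $U\mathfrak g$, and let $\mathsf P_z$ be the invariant polynomial on $\mathfrak g^*$ given by the Harish-Chandra isomorphism. In the linear case, let $z$ be the constant coefficient operator with invariant symbol $\mathsf P_z$. Restrict $\mathsf P_z$ to $\mathfrak h^*$ using $B$. Then
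$$\Phi_{zf}=\mathsf P_z(\partial)\Phi_f,\qquad\text{in particular}\qquad\Phi_{\Box f}=(\Delta^{\mathfrak a}-\Delta^{\mathfrak t})\Phi_f. \tag{3.1.1}$$

This is Harish-Chandra's differential equation; see [Bo1, Re] for non-connected groups. As $G^\sigma$ need not be reductive, we recall the argument in the group case.

Let $m=ke^h$ be regular. By the Poincaré–Birkhoff–Witt theorem, $z$ is congruent to some $\delta_h(z)\in U\mathfrak h$ modulo the span of the elements $(\operatorname{Ad}(m^{-1})V)v-vV$, with $V\in\mathfrak g$ and $v\in U\mathfrak g$. The coefficients of $\delta_h(z)$ are meromorphic in $h\in\mathfrak h_{\mathbb C}$. This span kills invariant functions at $m$, so $\delta(z)$ is the radial part of $z$.

For $\lambda\in\mathfrak h_{\mathbb C}^*$, the element $k$ acts on the Verma module of highest weight $\lambda-\varrho$. When the positive roots have positive real part on $h$, the trace of $m$ is $e^{\lambda(h)}/\varpi(h)$. The form $v\mapsto\operatorname{Tr}(mv)$ also kills the above span. Hence $\delta(z)(e^\lambda/\varpi)=\mathsf P_z(\lambda)e^\lambda/\varpi$ for all $\lambda$, that is, $\delta(z)=\varpi^{-1}\circ\mathsf P_z(\partial)\circ\varpi$. Transposing by the Weyl integration formula gives (3.1.1).

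We need three further facts, in the linear case only. For the first two, see [HC] and [V, Part I, §3].

**(a)** The supremum, over the regular set, of any derivative of $\Phi^\varpi_f$ is a continuous seminorm on the Schwartz space $\mathcal S(\mathfrak g)$.

**(b)** Suppose that $\mathfrak h=\mathfrak t$ and $f\in\mathcal S(\mathfrak g)$. If $[\mathfrak g,\mathfrak g]=\mathfrak{su}_2$, then $\Phi^\varpi_f$ extends smoothly to $\mathfrak t$. If $[\mathfrak g,\mathfrak g]=\mathfrak{sl}_2(\mathbb R)$, the jumps of its derivatives across the wall are constant multiples of derivatives, along that wall, of the transform of $f$ on the noncompact Cartan subalgebra.

**(c)** If $f$ is rapid on $\mathcal V$ and $\Phi_f=0$ on $\mathfrak h\cap\mathcal V$ for every $\mathfrak h$, then every invariant tempered distribution kills $\chi f$, for every cutoff $\chi$ supported in $\mathcal V$.

Fact (c) follows from Bouaziz's theorem [Bo2, Théorème 4.1.1]. By that theorem, an invariant distribution, evaluated on $f\in C_c^\infty(\mathfrak g)$, is a linear form in the family of transforms $\Phi_f$. When the invariants stay bounded on the supports, this form is continuous for the seminorms in (a). It remains to approximate $\chi f$ in $\mathcal S(\mathfrak g)$ by its compactly supported truncations.

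### 3.2. The transform of a datum

Apply Subsection 2.3 to a generic element of $\mathfrak a$. Then $\mathfrak m$ is the centralizer of $\mathfrak a$, and $M=M_1\times\exp\mathfrak a$, where $\mathfrak m_1$ is the orthogonal complement of $\mathfrak a$ in $\mathfrak m$.

Let $\mathfrak t'$ be the set of $y\in\mathfrak t$ such that $A(k*y)$ is invertible on $\mathfrak m_1\cap\mathfrak t^\perp$. It is the complement of a locally finite family of affine hyperplanes, the *walls*. Its components are the *chambers*. By (2.3.1) and (2.2.2), for $b\in\mathfrak a$,
$$\Phi_f(y+b)=|\det A(k*y)_{\mathfrak m_1\cap\mathfrak t^\perp}|^{1/2}\,(f^P)_{k*y}(b). \tag{3.2.1}$$

The right-hand side is smooth on $\mathfrak t'\times\mathfrak a$. It also makes sense for a datum $T$, and defines
$$\Phi_T=\sum_\alpha\phi_\alpha(y)\,\partial^\alpha\delta(b).$$
By the computation in Lemma 2.2.1, on each chamber $\mathcal C$, the function $\phi_\alpha$ is an entire function of exponential type divided by a power of $\det A(k*y)_{\mathfrak p\cap\mathfrak m_1}$. In the linear case the numerator is a polynomial. The denominator is bounded below on $y+i\mathfrak t$, locally uniformly for $y\in\mathcal C$. We can therefore put
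$$\mathsf W_t\Phi_T(y+b)=\sum_\alpha\partial^\alpha\Gamma_t(b)\int_{\mathfrak t}\phi_\alpha(y+iY)\Gamma_t(Y)dY .$$
For a tube datum of width $2\epsilon$, with $k=0$, the same definitions apply when $|y|<2\epsilon$.

By (2.2.2), with $C_k=|\det A(k)_{\mathfrak z^\perp}|^{1/2}$, we have
$$\Phi_f=C_k\Phi_{f_k}\quad\text{on }\mathfrak h\cap\mathcal V_k, \tag{3.2.2}$$
where the right-hand side is computed in the linear case for $\mathfrak z=\mathfrak z(k)$.

The identities (3.1.1) and (3.2.2) remain true for a datum, on $\mathfrak t'\times\mathfrak a$. To see this, replace $\delta(\xi)$ by a compactly supported radial approximate identity. Descent, constant term and (3.2.1) each consist of a pull-back by a map transversal to $\mathcal K$, multiplication by a smooth function, and a fibre integral which is proper on the supports. The same holds for their composites. So all of them pass to the limit [Hö, §8.2].

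**Theorem 3.2.1.** *In both cases, for every datum $T$, every $(k,\mathfrak h)$ and every $t>0$,*
$$\Phi_{T_t}=\mathsf W_t\Phi_T\quad\text{on the regular set of }\mathfrak h. \tag{3.2.3}$$

The proof is given in Subsection 3.3, after two preliminary results.

**Lemma 3.2.2.** *Suppose that Theorem 3.2.1 holds in the linear case for $\mathfrak g$. Then (3.2.3), with $k=0$, holds for tube data of width $2\epsilon$ at the regular points $y+b$ with $|y|<\epsilon$.*

*Proof.* Fix $t$, the point $y+b$, and a bound for $|\alpha|$. Use the norm
$$\|T\|=\max_\alpha\sup_{|\operatorname{Re}\zeta|\le3\epsilon/2}|c_\alpha(\zeta)|e^{-|\zeta|^2/4t}.$$
The left-hand side of (3.2.3) is continuous for this norm, by (2.1.1), Cauchy's inequalities and (a). So is the right-hand side. Indeed, the $\phi_\alpha$ are linear combinations of derivatives of the $c_\beta$, with rational coefficients whose denominators are bounded below on $y+i\mathfrak t$.

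It remains to approximate a coefficient $c$ by polynomials. First replace $c$ by $c(\zeta)e^{\tau\langle\zeta,\zeta\rangle}$, with the bilinear extension of the scalar product. This converges to $c$ in norm as $\tau\downarrow0$, and has Gaussian decay in the tube.

By Fourier inversion, the new function equals $\int_{\mathfrak k}e^{\langle\lambda,\zeta\rangle}\widehat c(\lambda)d\lambda$ with $\widehat c(\lambda)=O(e^{-7\epsilon|\lambda|/4})$. Its truncations to $|\lambda|\le R$ converge uniformly on $|\operatorname{Re}\zeta|\le3\epsilon/2$. The Taylor polynomials of such a truncation are dominated by $Ce^{R|\zeta|}$, so they converge in norm. Averaging over $K$ restores invariance. ∎

**Corollary 3.2.3.** *Let $T$ be a datum on $\mathcal M$, let $k\in\mathcal K$, and suppose that Theorem 3.2.1 holds in the linear case for $\mathfrak z(k)$. Put $\Psi=(T_t)_k-(T_k)_t$. For every $\theta$-stable Cartan subalgebra $\mathfrak h$ of $\mathfrak z(k)$,*
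$$C_k\Phi_\Psi=\Phi_{T_t}-\mathsf W_t\Phi_T\quad\text{on the regular set of }\mathfrak h\cap\mathcal V_k .$$

*Proof.* By (3.2.2), $C_k\Phi_{(T_t)_k}=\Phi_{T_t}$. By Lemma 3.2.2, $\Phi_{(T_k)_t}=\mathsf W_t\Phi_{T_k}$. Finally, the coefficients of $C_k\Phi_{T_k}$ and $\Phi_T$ agree for real $y\in\mathfrak t'$ with $|y|<\epsilon$. By analytic continuation, they agree on $y+i\mathfrak t$. ∎

### 3.3. A proof of Theorem 3.2.1

We argue by induction on $\dim\mathfrak g$, in both cases at once. Dimension zero is trivial.

*Step 1: $\mathfrak a\neq0$.* Write $T^P=\sum_\alpha T^\alpha\otimes\partial^\alpha\delta(b)$, where the $T^\alpha$ are data for $M_1$. By Lemma 2.3.1,
$$(T_t)^P=\sum_\alpha(T^\alpha)_t\otimes\partial^\alpha\Gamma_t(b).$$
By (3.2.1), our assertion reduces to the one for $M_1$ and $(k,\mathfrak t)$. Since $\dim M_1<\dim G$, the induction hypothesis applies.

*Step 2: the linear case when $\mathfrak g$ is compact, or is the sum of $\mathfrak{sl}_2(\mathbb R)$ and a center contained in $\mathfrak k$.* If $\mathfrak g$ is compact, then $T$ is an invariant polynomial and $e^{t\Box/2}T$ is a finite sum. So (3.2.3) follows from (3.1.1).

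In the other case, Step 1 reduces the noncompact Cartan subalgebra to an abelian compact algebra. For the compact one, the central variables separate, so we take $\mathfrak g=\mathfrak{sl}_2(\mathbb R)$ and $\mathfrak t=\mathfrak k=\mathbb R$. By $K$-invariance, $T$ is a sum of terms $\Box^n(c(y)\delta(x))$. By (3.1.1), we may assume $T=c(y)\delta(x)$. By symmetry, we may assume $y>0$.

The orbit of $y$ is a sheet of a hyperboloid, and for a constant $c_0$,
$$\Phi_f(y)=c_0\int_{\mathfrak p}f\big(x,\sqrt{y^2+|x|^2}\big)\frac{dx}{\sqrt{y^2+|x|^2}} .$$
Hence
$$\Phi_T(y)=c_0\frac{c(y)}y,\qquad\Phi_{T_t}(y)=\frac{c_0}t\int_y^\infty e^{(y^2-v^2)/2t}\,\mathsf W_tc(v)\,dv .$$
Integration by parts gives $(y-t\partial_y)\mathsf W_t\phi=\mathsf W_t(y\phi)$. So both sides of (3.2.3) solve $(y-t\partial_y)w=c_0\mathsf W_tc$. Both have polynomial growth as $y\to+\infty$. Their difference is a multiple of $e^{y^2/2t}$, so it is zero.

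*Step 3: $\mathfrak h=\mathfrak t$.* In the linear case take $k=0$. On $(0,\infty)\times\mathfrak t'$, put
$$w_1=\Phi^\varpi_{T_t},\qquad w_2=\mathsf W_t\Phi^\varpi_T,\qquad w=w_1-w_2 .$$
By (3.1.1) and the definition of $\mathsf W_t$,
$$\partial_tw=-\tfrac12\Delta^{\mathfrak t}w. \tag{3.3.1}$$
We establish four properties of $w$. All bounds are locally uniform in $t>0$.

(i) *The derivatives of $w$ in $y$ are bounded near each $y_0\in\mathfrak t$.* Put $k'=k*y_0$. Near $y=0$, the analytic functions $\varpi(y_0+y)$ and $\varpi_{\mathfrak z(k')}(y)\mathcal D_{k'}(y)^{1/2}$ have proportional squares, so they are proportional. Thus (3.2.2) holds at $k'$ for the transforms $\Phi^\varpi$, with a single nonzero constant. The bound for $w_1$ follows from Lemma 2.2.1 and (a).

For $w_2$, let $\mathcal C$ be a chamber and put $\phi=\Phi^\varpi_T|_{\mathcal C}$. For $y,y_1\in\mathcal C$, a shift of contour gives
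$$w_2(t,y)=\int_{\mathfrak t}\phi(y_1+iY)\,\Gamma_t\big(Y+i(y-y_1)\big)dY. \tag{3.3.2}$$
For fixed $y_1$, this is an entire function of $y$. Only finitely many chambers meet a small neighbourhood of $y_0$, so (i) follows.

(ii) *The function $w(t,\cdot)$ extends smoothly to $\mathfrak t$.* Suppose that $y_0$ lies on exactly one wall. Then $\mathfrak t$ is a Cartan subalgebra of $\mathfrak z(k')$, and all its roots are proportional. So $\mathfrak z(k')$ is one of the algebras of Step 2, and Corollary 3.2.3 applies at $k'$.

If $\mathfrak z(k')$ has a noncompact Cartan subalgebra, then $\Phi_\Psi$ vanishes on it near $0$, by the corollary and Step 1. By (b), the transform $\Phi^\varpi_\Psi$ on $\mathfrak t$ is smooth near $0$. By the corollary again, it is a nonzero constant multiple of $w(t,y_0+\cdot)$.

Thus $w$ is smooth outside a locally finite union of affine subspaces of codimension two. By (i), all its derivatives are locally Lipschitz there, and so extend continuously to $\mathfrak t$.

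(iii) *The function $w$ has polynomial growth in $y$.* In the group case, $\exp\mathfrak t$ is a compact torus and $|w|$ is periodic, so this follows from (i).

In the linear case, fix $y_{\mathcal C}\in\mathcal C$ and take $y_1=y+y_{\mathcal C}$ in (3.3.2). As $\mathcal C$ is a cone, $y_1$ stays at a fixed distance from the walls. As $\phi$ is rational, $w_2$ has polynomial growth.

On the orbit of $y$, we have $|U|^2=|y|^2+2|U^{\mathfrak p}|^2$. Also $T_t$ is a polynomial times $e^{-|U^{\mathfrak p}|^2/2t}$. So, for every $R$,
$$|T_t(U)|\le C_R(1+|y|)^{C_R}(1+|U|^2)^{-R}\quad\text{on that orbit}.$$
For $R$ large, the transform of $(1+|U|^2)^{-R}$ is bounded, by (a) and monotone convergence. This bounds $w_1$.

(iv) *As $t\to0$, $w\to0$ in the sense of distributions on $\mathfrak t'$.* Clearly $w_2\to\Phi^\varpi_T$. Let $\psi$ be a test function supported in a small ball of $\mathfrak t'$. The map $(g,y)\mapsto(k*y)^g$ is a local diffeomorphism from $(\exp\mathfrak t\backslash G)\times\mathfrak t'$ to $\mathcal M$. By (2.2.3), it is proper over the support of $\psi$.

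Hence $\int\psi\,\Phi^\varpi_f=\langle f,\psi^\sharp\rangle$ for a smooth invariant function $\psi^\sharp$. This function is supported on the conjugates of a compact set, so it is bounded. It follows that $\langle T_t,\psi^\sharp\rangle\to\langle T,\psi^\sharp\rangle=\int\psi\,\Phi_T^\varpi$. In the linear case, the limit uses that $|U^{\mathfrak k}|\le|U^{\mathfrak p}|+C$ on the support of $\psi^\sharp$.

We can now conclude. By (i) and (ii), equation (3.3.1) holds on all of $(0,\infty)\times\mathfrak t$. By (iii), we may take its Fourier transform in $y$, and we obtain
$$w(t,\cdot)=\Gamma_{t'-t}*w(t',\cdot),\qquad0<t<t' .$$
Let $t\to0$. By (iv), the real analytic function $\Gamma_{t'}*w(t',\cdot)$ vanishes on $\mathfrak t'$, hence everywhere. Convolution with a Gaussian is injective on tempered distributions, so $w(t',\cdot)=0$. This proves Theorem 3.2.1. ∎

## 4. The formula for an arbitrary class

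In this section we pass from regular classes to all classes, and then draw some consequences.

### 4.1. Descent commutes with the heat flow

**Theorem 4.1.1.** *Let $T$ be a datum on $G\sigma$, let $k\in K\sigma$, and let $t>0$. For every cutoff $\chi$ supported in $\mathcal V_k$, the function*
$$\chi\cdot\big((T_t)_k-(T_k)_t\big)$$
*is a Schwartz function on $\mathfrak z(k)$, and every $Z^0(k)$-invariant tempered distribution vanishes on it.*

*Proof.* The difference is rapid, by Lemma 2.2.1 and (2.1.1). Theorem 3.2.1 holds for $\mathfrak z(k)$ and for $G\sigma$. So by Corollary 3.2.3, its transforms vanish on every $\theta$-stable Cartan subalgebra. Now apply (c). ∎

### 4.2. Proofs of Theorems 1.3.1 and 1.3.2

**Lemma 4.2.1.** *Every element of $G\sigma$ is $G$-conjugate to an element of the form (1.2.1).*

*Proof.* Let $m\in G\sigma$ and $\mathfrak g'=[\mathfrak g,\mathfrak g]$. The real Jordan decomposition in $\operatorname{Aut}(\mathfrak g')$ writes $\operatorname{Ad}m$ as a commuting product of an elliptic automorphism, $e^{\operatorname{ad}a'}$ and $e^{\operatorname{ad}u}$. Here $a'\in\mathfrak g'$ is hyperbolic and $u\in\mathfrak g'$ is nilpotent. They commute, and both are fixed by $\operatorname{Ad}m$.

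The space $X$ is the product of the symmetric space of $\mathfrak g'$ and a Euclidean space. The element $me^{-a'-u}$ fixes a point of the first factor. On the second, it is an affine isometry with linear part $\sigma$. So there is a $\sigma$-fixed central $a''\in\mathfrak p$ such that $k=me^{-a'-a''-u}$ fixes a point of $X$.

After conjugation, $k\in K\sigma$. Then $a=a'+a''$ is hyperbolic in $\mathfrak z(k)$, and a further conjugation by $Z^0(k)$ puts it in $\mathfrak p(k)$. ∎

Let $D(g)$ be the distribution kernel of $D$, and put
$$T(g\sigma)=\operatorname{Tr}^E[\rho^E(\sigma)D(g)].$$
The kernel is supported on $K$ and satisfies $D(\kappa g\kappa')=\rho^E(\kappa)D(g)\rho^E(\kappa')$. So $T$ is a datum. Since $\Box=-2\mathcal L^X$ is its own transpose, $T_t$ is obtained in the same way from the kernel of $De^{-t\mathcal L^X}$.

Let $P=MN$ be attached to the element $a$ of (1.2.1). The centralizer of $k$ in $\mathfrak m$ is $\mathfrak z(s)$. Taking the descent in $Mk$, we define a tube datum $S$ on $\mathfrak z(s)$, and the functions $J^\alpha_{s,D}$, by
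$$S=|\det(1-\operatorname{Ad}s)_{\mathfrak m^\perp}|^{-1/2}\,(T^P)_k=\sum_\alpha c_\alpha(y)\,\partial^\alpha\delta(x),\qquad J^\alpha_{s,D}(Y)=c_\alpha(-iY). \tag{4.2.1}$$
The constant term only involves finitely many derivatives along $N$, and the descent is given by (2.2.4).

We have $\gamma\sigma=ke^{a+u}$. Since $a$ is central in $\mathfrak m$ and $u$ is nilpotent, $a+\mathcal O$ lies in a single fibre of $I$ inside $\mathcal V_k$. On this fibre, the function $\mathcal D_k$ of $M$ equals $1$. Moreover, $1-\operatorname{Ad}(\gamma\sigma)$ and $1-\operatorname{Ad}s$ have the same nonzero determinant on $\mathfrak m^\perp$. By (2.3.1), Lemma 2.3.1 and (2.2.2),
$$\operatorname{Tr}^{[\gamma\sigma]}\big[De^{-t\mathcal L^X}\big]=|\det(1-\operatorname{Ad}s)_{\mathfrak m^\perp}|^{-1/2}\int_{\mathcal O}\big((T^P)_t\big)_k(a+U)\,d\mu(U).$$
The same computation for a majorant $e^{-R\ell}$, with $R$ large, shows by (2.2.3) that all these integrals converge absolutely.

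Apply Theorem 4.1.1 to $Mk$ and to the translate of $\mu$ by $a$. We get
$$\operatorname{Tr}^{[\gamma\sigma]}\big[De^{-t\mathcal L^X}\big]=\int_{\mathcal O}S_t(a+U)\,d\mu(U). \tag{4.2.2}$$
For $U\in\mathcal O$,
$$|a+U^{\mathfrak p}|^2-|U^{\mathfrak k}|^2=B(a+U,a+U)=|a|^2 .$$
Substituting (2.1.1) in (4.2.2) therefore gives Theorem 1.3.2.

If $D=1$, then $T=\operatorname{Tr}^E[\rho^E(\kappa)]\delta(\xi)$, and $T^P$ has the same form. By (2.2.5) for $M$, the only nonzero coefficient is
$$J^0_{s,1}(Y)=J_s(Y)\operatorname{Tr}^E\big[\rho^E(k)e^{-i\rho^E(Y)}\big].$$
This proves Theorem 1.3.1. ∎

### 4.3. Central factors and other functions of $\mathcal L^X$

For $z$ central in $U\mathfrak g$, let $\mathsf P^s_z$ be the restriction of $\mathsf P_z$ to $\mathfrak z(s)^*$.

**Corollary 4.3.1.** *With $S$ as in (4.2.1),*
$$\operatorname{Tr}^{[\gamma\sigma]}\big[zDe^{-t\mathcal L^X}\big]=\int_{\mathcal O}\big(\mathsf P^s_z(-\partial)S_t\big)(a+U)\,d\mu(U).$$

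*Proof.* Composition with $z$ acts on kernels by the transpose of $z$, whose polynomial is $\lambda\mapsto\mathsf P_z(-\lambda)$. Moving this operator past $\sigma$ does not change $\mathsf P^s_z$, since $\operatorname{Ad}k$ fixes $\mathfrak z(s)$ pointwise.

Apply (3.1.1) on $G\sigma$ and on $\mathfrak z(s)$. It shows that the descended constant term of the new kernel, normalized as in (4.2.1), has the same transforms as $\mathsf P^s_z(-\partial)S_t$. We conclude by (c), as for (4.2.2). ∎

For $\sigma=1$, $u=0$ and $D=1$, this is the formula of [BS] for the heat operator.

Let $\mathcal E$ be the Fréchet space of even functions $\varphi$ on $\mathbb R$ such that all derivatives of $\widehat\varphi$ decay faster than any exponential. It contains the functions used in [L, §4.3] and [BS]. Write $\varphi_l(|v|^2)$ for the convolution kernel of $\varphi(\sqrt{-\Delta/2})$ on $\mathbb R^l$.

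Since $\mathsf H_{\alpha,t}(x)$ is a polynomial in $x/t$ and $1/t$, there is a finite expansion
$$\mathsf H_{\alpha,t}(a+tx)=\sum_{j\ge0}(2\pi t)^{-j}\mathsf H^j_\alpha(x).$$
Define distributions on $\mathfrak k(s)$, of at most exponential growth, by
$$\nu_j(Y)=(2\pi)^{-d}\sum_\alpha J^\alpha_{s,D}(Y)\int_{\mathcal O}\mathsf H^j_\alpha(U^{\mathfrak p})e^{i\langle Y,U\rangle}d\mu(U).$$

**Corollary 4.3.2.** *Put $n=p+q-2d=\dim H$. For $\varphi\in\mathcal E$,*
$$\operatorname{Tr}^{[\gamma\sigma]}\big[D\varphi(\sqrt{\mathcal L^X})\big]=\sum_j\big\langle\nu_j,\ \varphi_{n+2j}(|a|^2+|Y|^2)\big\rangle .$$

*Proof.* For $\varphi(\lambda)=e^{-t\lambda^2}$, this is Theorem 1.3.2 after the substitution $U\to tU$. By finite propagation speed and elliptic regularity, as in [B1, §6.2], the kernel of $D\varphi(\sqrt{\mathcal L^X})$ is rapid and depends continuously on $\varphi$. The same holds for the Euclidean kernels. So both sides are continuous on $\mathcal E$.

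It remains to see that Gaussians span a dense subspace. A continuous form on $\mathcal E$ is given, on Fourier transforms, by an even distribution $\nu(\tau)$ of exponential growth. If it kills all Gaussians, differentiation in their parameter shows that all moments of $e^{-\tau^2}\nu$ vanish. The Fourier transform of $e^{-\tau^2}\nu$ is entire, so $\nu=0$. ∎

### 4.4. Small time and an example

Rescale $Y$ and $U$ by $\sqrt t$ in Theorem 1.3.1. As $t\to0$, we obtain
$$\operatorname{Tr}^{[\gamma\sigma]}\big[e^{-t\mathcal L^X}\big]=\frac{e^{-|a|^2/2t}\,t^{d/2}}{(2\pi t)^{p/2}}\left(J_s(0)\operatorname{Tr}^E[\rho^E(k)]\int_{\mathcal O}e^{-|U^{\mathfrak k}|^2/2}d\mu(U)+O(\sqrt t)\right).$$
Thus the nilpotent part of the class raises the order in $t$ by a quarter of the dimension of its orbit.

**Example 4.4.1.** Let $G=\mathrm{SL}_2(\mathbb R)$, $\sigma=1$ and $s=1$. Normalize $B$ so that $\mathfrak k=\mathbb R$ and $J_1(Y)=Y/\sinh Y$. Let $E$ be the character $e^y\mapsto e^{ily}$, with $l\ge0$. On the two nonzero nilpotent orbits $\mathcal O_\pm$, normalize $\mu$ so that it projects to Lebesgue measure on $\pm(0,\infty)\subset\mathfrak k$. Then
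$$\int_{\mathcal O_\pm}e^{i\langle Y,U\rangle/t}d\mu(U)=t\big(\pi\delta(Y)\pm i\,\mathrm{p.v.}\,Y^{-1}\big),$$
and Theorem 1.3.1 gives, for $u_\pm\in\mathcal O_\pm$,
$$\operatorname{Tr}^{[\exp u_\pm]}\big[e^{-t\mathcal L^X}\big]=\frac1{2\sqrt{2\pi t}}\pm\frac i{2\pi}\sum_{j=0}^{l-1}e^{t(l-1-2j)^2/2}.$$
The exponents in the sum are those of the discrete series, and of their limits, which contain $E$.
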